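\documentclass{article}

\usepackage[english]{babel}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{enumitem}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\cA{{\mathcal A}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cZ{{\mathcal Z}}
\def\ntest{{n_{\sf te}}}
\def\ntrain{{n_{\sf tr}}}
\def\nval{{n_{\sf val}}}
\def\ERRTar{\textup{Err}_{\rm sto}}
\def\PI{{\rm PI}}
\def\pinball{{\sf pinball}}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}

\begin{document}

\title{Finite-Sample Intervals for Prediction Errors under Stationarity Alone}
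\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quantile-based forward cross-validation (QFCV), due to Xu, Mei, Bates, Taylor and Tibshirani, gives a prediction interval for the test error of a time series forecaster. Its coverage guarantee is asymptotic, and requires ergodicity and a correctly specified quantile model. Later finite-sample bounds for dependent data lose an amount of coverage governed by a dependence coefficient.

We show that no coverage has to be lost. A recalibration of QFCV has coverage exactly $1-\alpha$ in finite samples for every stationary time series, every forecaster and every quantile model. A second recalibration uses no randomization and has coverage at least $1-\alpha$ in the same generality. Both corrections vanish asymptotically when the underlying intervals are calibrated. For IID errors, the first need alter an oracle interval only with probability $O(n^{-1/2})$, and this order is optimal. We also prove that unmodified linear QFCV is asymptotically valid for ergodic series with a density, without correct specification or moment conditions, and that adaptive QFCV with a randomized initial level has a coverage guarantee at each individual time.
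\end{abstract}

\tableofcontents

\section{Introduction}

A forecaster fitted to a time series will incur some average loss over the next few observations, and its user would like to know how large that loss may be. Xu, Mei, Bates, Taylor and Tibshirani \cite{XMB23} call this random quantity the \emph{stochastic test error}, $\ERRTar$. Their QFCV method regresses quantiles of past test errors on past validation errors, and reports the two fitted quantiles as an interval.

Their main result \cite[Theorem 3.1]{XMB23} says that the coverage of this interval tends to $1-\alpha$. It assumes that the series is stationary and ergodic, that the errors have a density, and that the regression class is finite and contains the true conditional quantiles. An extension to compact classes keeps the last requirement, called \emph{realizability}, and also assumes that the present errors are independent of the past ones. Neither result applies at a fixed sample size, and neither covers the linear class that is used in practice.

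For exchangeable data, conformal prediction sets a much higher standard: coverage holds in finite samples whatever the model \cite{VGS05}. The corresponding symmetry for a time series is stationarity. This paper shows that the same standard can be met under stationarity alone. Exact coverage in itself is easy to obtain, by tossing a coin between $\R$ and $\emptyset$. The task is to obtain it while leaving a good interval almost unchanged.

\subsection{An illustrating example}

Let the successive test errors be the fractional parts of $U+t/M$, where $U$ is uniform on $[0,1]$ and $M$ is a large irrational number. This sawtooth is stationary and ergodic, with uniform marginals. For fixed $M$, the interval between two empirical quantiles of the first $n$ errors has the nominal coverage as $n\to\infty$. For fixed $n<M$, however, the next error exceeds all earlier ones with probability at least $1-n/M$. The coverage is then at most $n/M$, and the same holds for split conformal prediction with a finite threshold. Bounds based on $\beta$-mixing give no information, because the series does not mix. The intervals of Section \ref{sec:finite} have coverage at least $1-\alpha$ for all $n$ and $M$.

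\subsection{Our contribution}

\begin{itemize}[leftmargin=*]
\item We recalibrate QFCV so that $\P(\ERRTar\in\PI)=1-\alpha$ for every stationary series in finite samples, and we bound the size of the correction (Theorem \ref{thm:exact}). A nonrandomized version has coverage at least $1-\alpha$ (Theorem \ref{thm:det}). We also show what such guarantees must cost: exactness requires randomization, unbounded intervals must sometimes be returned, and the order $n^{-1/2}$ of the correction cannot be improved (Proposition \ref{prop:limits}).
\item We prove that the original linear QFCV interval is asymptotically valid under the ergodicity and density assumptions of \cite{XMB23} alone (Theorem \ref{thm:linear}). We also show that finite-sample validity is compatible with asymptotic validity conditional on the whole past (Corollary \ref{cor:conditional}).
\item We show that under stationarity, adaptive QFCV with a rolling window and a randomized initial level has coverage within $(1+\gamma)/(\gamma i)$ of $1-\alpha$ at each step $i$, where $\gamma$ is the step size (Theorem \ref{thm:aci}). Such instance-average coverage was observed in simulations in \cite{XMB23}, where only time-average coverage was proved.
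\end{itemize}

\subsection{Related work}

\paragraph{Coverage at a fixed time under dependence.}
Conformal methods are approximately valid for weakly dependent series \cite{CWZ18,OORR24}. The sharpest result we know is that of Barber and Pananjady \cite{BP25}. For a stationary series and a pretrained score without memory, they bound the coverage loss of conformal prediction by $\min_\tau\{\tau/(n+1)+2\beta(\tau)\}$, where $\beta(\tau)$ is the mixing coefficient, and they give a matching lower bound for that method. Zhai, Cheng and Wu \cite{ZCW26} replace mixing by summable functional dependence, and obtain errors of order $n^{-1/3}$, or $n^{-1/2}$ under density bounds. A jackknife for time series is studied in \cite{JBPX26}. Our coverage statements have no error term, and allow the model to be trained on the same series. To our knowledge, they are the first finite-sample guarantees under stationarity alone for intervals that approach an oracle.

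\paragraph{Online conformal inference.}
Adaptive conformal inference (ACI) \cite{GC21} adjusts the nominal level in response to past misses and has time-average coverage on every sequence. Our algorithms use this feedback idea. Rules that enforce a hard quota of misses, and the cost of pathwise guarantees, are studied in \cite{Liu26,GBM26}, so we claim no novelty for keeping a budget of misses. Statements at a fixed time are known asymptotically for IID data \cite{ABB24}, and for hidden Markov models when the algorithm is started from its own, unknown, stationary law \cite{GC21,EB26}. We pass from time averages to a fixed time by two classical devices. One is the random stopping time of online-to-batch conversion \cite{HW95}. The other is Loynes' monotonicity argument for queues \cite{Loy62}.

\paragraph{Misspecified quantile regression.}
Quantile regression with an intercept has the right coverage in sample \cite{KB78}, and this yields guarantees for exchangeable data without correct specification \cite{GCC25}. For ergodic series, Qu, Wang and Zhang \cite{QWZ25} prove asymptotic validity of conformal intervals from misspecified models, assuming that the estimates converge or are stable. Theorem \ref{thm:linear} makes no assumption on the behavior of the estimates.

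\section{Settings and notations}\label{sec:setting}

We observe the first $n$ terms of a series $z_t=(x_t,y_t)$ with values in a Polish space $\cZ$. Throughout, $\alpha\in(0,1)$ is fixed and all rules are measurable.

\begin{assumption}\label{as:stat}
The series $\{z_t\}$ is strictly stationary.
\end{assumption}

Without loss of generality, the series is indexed by $t\in\Z$.

\paragraph{Folds.} Fix a forecaster $\hat f$, a loss $\ell$, window lengths $\ntrain,\nval,\ntest$, and an auxiliary function $\cA$ with values in $\R^m$, for example a validation error. Fold $i\in\Z$ has origin $n_i=n+i\Delta$. Its features and its test error are
\[
X_i=\cA(z_{n_i-\ntrain-\nval+1:n_i}),\qquad
Y_i=\frac1\ntest\sum_{t=n_i+1}^{n_i+\ntest}\ell\big(\hat f(x_t;z_{n_i-\ntrain+1:n_i}),y_t\big).
\]
The target is $\ERRTar=Y_0$. These are the folds of \cite{XMB23}, counted backwards from the present. The sequence $(X_i,Y_i)$ is stationary and its law does not depend on $n$. Except in Theorem \ref{thm:linear}, we choose the stride $\Delta\ge\ntest$. At time $n$ we then know $X_0$ and the folds $-K,\dots,-1$, where $K=\lfloor(n-\ntrain-\nval)/\Delta\rfloor$.

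\paragraph{The QFCV interval.} Let $\pinball_\beta(r)=r(\beta-1\{r\le0\})$, and let $g=\lceil\ntest/\Delta\rceil$, so that $g=1$ when $\Delta\ge\ntest$. Given a function class $\cF$ and a number $W$ of folds, QFCV computes
\begin{equation}\label{eq:qfcv}
\hat q_i^{\,\beta}\in\arg\min_{q\in\cF}\sum_{j=i-g-W+1}^{i-g}\pinball_\beta\big(Y_j-q(X_j)\big),\qquad
Q_i(a)=\big[\hat q_i^{\,a/2}(X_i),\ \hat q_i^{\,1-a/2}(X_i)\big].
\end{equation}
The minimizer is selected by a fixed rule, and an interval with reversed endpoints is empty. The QFCV interval is $Q_0(\alpha)$.

\paragraph{Base families.} A \emph{base family} consists of intervals $I_i(a)$, $a\in[0,1]$, computed by one fixed rule from $z_{n_{i-W}-\ntrain-\nval+1:n_i}$, such that
\[
I_i(0)=\R,\qquad I_i(1)=\emptyset,\qquad I_i(a)\supseteq I_i(a')\quad\text{for }a\le a'.
\]
The rule is otherwise arbitrary. We write $e_i(a)=1\{Y_i\notin I_i(a)\}$ for the indicator of a miss. It is nondecreasing in $a$, and the random functions $e_i(\cdot)$ form a stationary sequence. Here are two families for which $I_i(\alpha)=Q_i(\alpha)$.
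\begin{itemize}[leftmargin=*]
\item In the \emph{additive family} with scale $s\ge0$, the interval $I_i(a)$, $0<a<1$, is obtained by moving each endpoint of $Q_i(\alpha)$ outwards by $s(\alpha-a)$.
\item In the \emph{nested QFCV family}, $I_i(a)$ is the convex hull of $\bigcup_{a\le b\le\alpha}Q_i(b)$ for $0<a\le\alpha$, and is $\bigcap_{\alpha\le b\le a}Q_i(b)$ for $\alpha\le a<1$. Here $b$ ranges over $\Q\cup\{\alpha\}$.
\end{itemize}

\paragraph{Calibration.} The quality of the base family does not affect our finite-sample coverage statements. It determines the size of the correction, through the discrepancies
\[
D_L^{\pm}(a)=\E\max_{0\le j\le k\le L}\ \pm\sum_{i=j+1}^k\big(e_i(a)-a\big),\qquad D_L(a)=D_L^+(a)+D_L^-(a).
\]
We call a family, defined for every $W$, \emph{calibrated at $a$} if $\lim_{L\to\infty}\limsup_{W\to\infty}D_L(a)/L=0$. We call it \emph{conservative at $a$} if this holds for $D_L^+$. Since $D_N\le\lceil N/L\rceil D_L$, calibration implies $D_N(a)/N\to0$ as $N,W\to\infty$ at any relative rate. With $\cG_i=\sigma(z_t:t\le n_i)$, Doob's inequality for the martingale differences $e_i(a)-\E[e_i(a)\mid\cG_i]$ gives the useful bound
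\begin{equation}\label{eq:doob}
D_L^\pm(a)\le2\sqrt L+L\,\E\big|\E[e_0(a)\mid\cG_0]-a\big|.
\end{equation}

\section{Finite-sample procedures for prediction intervals}\label{sec:finite}

Both procedures of this section return $I_0(\hat\alpha)$, where the level $\hat\alpha$ is found by replaying at most $N\ge1$ recent folds. We require $W+N\le K$. A natural choice is $W=N=\lfloor K/2\rfloor$.

\subsection{An interval with exact coverage}

Algorithm \ref{alg:exact} places the present at a uniformly random position in a block of $N$ folds. The block has a budget of about $\alpha N$ misses. At each fold, the level is the remaining budget divided by the remaining number of folds.

\begin{algorithm}[ht]
\caption{Budgeted QFCV}\label{alg:exact}
\small
\begin{algorithmic}[1]
\REQUIRE Data $z_{1:n}$, base family $I$, level $\alpha$, block length $N$.
\STATE Draw $J$ uniform on $\{1,\dots,N\}$ and $U$ uniform on $[0,1)$, independently of each other and of the data.
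\STATE Set $R=\lfloor\alpha N+U\rfloor$ and $M=N$.
\STATE For $i=1-J,\dots,-1$, replace $(R,M)$ by $\big(R-e_i(R/M),\,M-1\big)$.
\STATE Output $\PI=I_0(\hat\alpha)$ with $\hat\alpha=R/M$.
\end{algorithmic}
\end{algorithm}

Our main result follows. It is proved in Appendix \ref{app:exact}.

\begin{theorem}[Exact coverage]\label{thm:exact}
Under Assumption \ref{as:stat}, for every base family and all $W+N\le K$, the output of Algorithm \ref{alg:exact} satisfies
\begin{equation}\label{eq:exact}
\P\big(\ERRTar\in\PI\big)=1-\alpha.
\end{equation}
Moreover, for every $\eps>0$,
\begin{equation}\label{eq:level}
\P\big(|\hat\alpha-\alpha|\ge\eps\big)\le\frac{1+D_N(\alpha)}{\eps N}.
\end{equation}
\end{theorem}

Thus $\hat\alpha\to\alpha$ in probability whenever the family is calibrated at $\alpha$. Theorem \ref{thm:linear} gives conditions for this in the case of linear QFCV. If $D_N(\alpha)=O(\sqrt N)$, then $\hat\alpha-\alpha=O_\P(N^{-1/2})$. By \eqref{eq:doob}, this holds for instance when the conditional coverage of the base interval is accurate to $O(N^{-1/2})$ in mean. For the additive family with $s=0$, the output is the QFCV interval itself unless $\hat\alpha\in\{0,1\}$, so
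\begin{equation}\label{eq:agree}
\P\big(\PI\ne Q_0(\alpha)\big)\le\frac{1+D_N(\alpha)}{N\min(\alpha,1-\alpha)}.
\end{equation}

\subsection{An interval without randomization}

Algorithm \ref{alg:det} keeps a credit $c$ that starts at zero and grows by $\alpha$ per fold. A miss costs one unit. A near miss, meaning a fold that would have been missed at the next level, costs the fractional part of the credit. This second charge makes the update monotone in $c$, and monotonicity replaces the random starting point.

\begin{algorithm}[ht]
\caption{Credit-based QFCV}\label{alg:det}
\small
\begin{algorithmic}[1]
\REQUIRE Data $z_{1:n}$, base family $I$, level $\alpha$, run length $N$.
\STATE Set $a_0=0$ and $a_k=(\alpha-\sqrt N/k^2)_+$ for $k\ge1$. Set $c_{-N}=0$.
\STATE For $i=-N,\dots,-1$, let $k=\lfloor c_i\rfloor$ and
$c_{i+1}=\alpha+\min\{c_i-e_i(a_k),\ k+1-e_i(a_{k+1})\}$.
\STATE Output $\PI=I_0(\hat\alpha)$ with $\hat\alpha=a_{\lfloor c_0\rfloor}$.
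\end{algorithmic}
\end{algorithm}

\begin{theorem}[Coverage without randomization]\label{thm:det}
Under Assumption \ref{as:stat}, for every base family and all $W+N\le K$, the output of Algorithm \ref{alg:det} satisfies
\[
\P\big(\ERRTar\in\PI\big)\ge1-\alpha.
\]
Moreover, the following hold as $N,W\to\infty$.
\begin{enumerate}[label=(\alph*)]
\item If the family is conservative at every rational $a\in(0,\alpha)$, then $\hat\alpha\to\alpha$ in probability.
\item If $D_L^+(a)\le C\sqrt L$ for all $L\le N$ and $a\in(0,\alpha)$, with $C$ fixed, then $\hat\alpha-\alpha=O_\P(N^{-1/2})$.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:det}.

\subsection{The cost of validity under stationarity}

For lower bounds we take $\ntest=1$, $\hat f\equiv0$, the absolute loss, and $y_t\ge0$, so that $\ERRTar=y_{n+1}$. A \emph{procedure} maps $y_{1:n}$ and an independent random seed to an interval $\PI$. It is \emph{valid} if its coverage is at least $1-\alpha$ for every stationary series. The next result is proved in Appendix \ref{app:limits}.

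\begin{proposition}\label{prop:limits}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item No nonrandomized procedure has coverage exactly $1-\alpha$ for all stationary series.
\item Fix $n$. Suppose $\PI$ is almost surely bounded above under some IID law with a positive density on $(0,\infty)$. Then its coverage has infimum zero over the stationary ergodic series whose finite-dimensional laws have densities.
\item Let $y_t$ be IID, and let $I^*$ be a fixed interval with $\P(y_1\in I^*)=1-\alpha$. Every sequence of valid procedures satisfies
\[
\liminf_{n\to\infty}\sqrt n\ \P\big(\ERRTar\in\PI\setminus I^*\big)\ge\sqrt{\alpha(1-\alpha)/(8\pi)}.
\]
\end{enumerate}
\end{proposition}

By (b), the worst-case coverage of unmodified QFCV is zero at every sample size, so a finite-sample theorem has to change the interval. In the setting of (c), apply \eqref{eq:agree} with $I^*$ in place of $Q_i(\alpha)$ and $N\asymp n$. By \eqref{eq:doob}, we get $\P(\PI\ne I^*)=O(n^{-1/2})$. Hence Algorithm \ref{alg:exact} attains the lower bound up to a factor depending on $\alpha$ and $N/n$.

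\subsection{Discussion}

\paragraph{How often is the output all of $\R$?} By \eqref{eq:level}, Algorithm \ref{alg:exact} has $\hat\alpha=0$ with probability at most $(1+D_N(\alpha))/(\alpha N)$. The probability is smaller when the family responds well to the level. If $\E[e_i(a)\mid\cG_i]=a$ for all $a$, then, given the initial budget $B$, the misses in a block form a uniformly random subset of size $B$. On average $(N-B)/(B+1)$ folds follow the last miss, so $\P(\hat\alpha=0)\le1/(\alpha N)$.

\paragraph{Expanding windows.} Inference for a forecaster trained on an expanding window is raised as an open direction in \cite{XMB23}. Algorithm \ref{alg:exact} handles it after a small random trimming. Discard the first $(N-J)\Delta$ observations, and at each origin fit the forecaster and the base family on all remaining past data. Step $j$ of the replay then sees $n-(N-j)\Delta$ observations, whatever the value of $J$. The replay is therefore an initial segment of one fixed $N$-step run applied to a shifted series, which is all that the proof of \eqref{eq:exact} uses. So the test error of the forecaster trained on $z_{(N-J)\Delta+1:n}$ is covered with probability exactly $1-\alpha$. For $N=o(n)$, a vanishing fraction of the data is discarded.

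\section{Asymptotic validity without realizability}\label{sec:asymptotic}

\subsection{The linear QFCV interval}

We return to the unmodified interval \eqref{eq:qfcv}. We keep the first two assumptions of \cite{XMB23} and drop the third.

\begin{assumption}\label{as:erg}
The series $\{z_t\}$ is ergodic, and $(X_0,Y_0)$ has a Lebesgue density on $\R^{m+1}$.
\end{assumption}

Fitted quantiles can cross when the model is wrong. Let $\chi_W=\P\big(\hat q_0^{\,1-\alpha/2}(X_0)<Y_0<\hat q_0^{\,\alpha/2}(X_0)\big)$.

\begin{theorem}[Linear QFCV]\label{thm:linear}
Let Assumptions \ref{as:stat} and \ref{as:erg} hold, let $\Delta\ge1$ be arbitrary, and let $\cF$ be the class of all affine functions. As $W\to\infty$, we have $\P(\ERRTar\le\hat q_0^{\,\beta}(X_0))\to\beta$ for every $\beta\in(0,1)$, and
\[
\P\big(\ERRTar\in Q_0(\alpha)\big)=1-\alpha+\chi_W+o(1)\ \ge\ 1-\alpha-o(1).
\]
When $\Delta\ge\ntest$, the nested QFCV family is conservative at $\alpha$ and at every rational $a\in(0,\alpha)$. It is calibrated at $\alpha$ if $\chi_W\to0$.
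\end{theorem}

In particular, with this family, $\hat\alpha\to\alpha$ in probability for Algorithm \ref{alg:det}, and also for Algorithm \ref{alg:exact} if $\chi_W\to0$.

No moments are assumed, so the population regression need not exist and the fitted coefficients need not converge. They are also dependent on the test point. The proof, in Appendix \ref{app:linear}, shows that the region above the fitted hyperplane barely changes when the window moves by one fold. In the limit this region is shift-invariant, and ergodicity makes it independent of the series.

\subsection{Coverage conditional on the past}

Since the base family is arbitrary, it can be built from a universal predictor. We use the following theorem of Algoet \cite{Alg92}, in the form stated in \cite[Section I]{MYA97}. For processes $(V_i)$ with values in a Polish space, there are estimators based on $V_{-W},\dots,V_{-1}$ that, under every stationary law, almost surely converge weakly to the conditional law of $V_0$ given $(V_i)_{i<0}$.

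\begin{corollary}\label{cor:conditional}
There is a base family, not depending on the law of the series, with the following property. Let Assumption \ref{as:stat} hold, and let the conditional law of $Y_0$ given $\cG_0$ be almost surely atomless. Then both algorithms, with $W=N=\lfloor K/2\rfloor$, satisfy
\[
\E\,\big|\P(\ERRTar\in\PI\mid z_{1:n})-(1-\alpha)\big|\to0 .
\]
\end{corollary}

The proof is in Appendix \ref{app:conditional}. Together with Theorem \ref{thm:det}, this gives a single nonrandomized interval that is valid in finite samples for every stationary series, and is conditionally valid in the limit whenever the conditional law has no atoms.

\section{Rolling intervals under stationarity}\label{sec:rolling}

Adaptive QFCV \cite[Section 5]{XMB23} runs ACI on top of QFCV. We consider it with a base family as in Section \ref{sec:setting}, so the intervals are nested, $W$ is fixed, and feedback is not delayed. Put $I_i(a)=\R$ for $a\le0$ and $I_i(a)=\emptyset$ for $a\ge1$. The algorithm reports $I_i(\alpha_i)$ for $i\ge1$, where
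\begin{equation}\label{eq:aci}
\alpha_{i+1}=\alpha_i+\gamma\big(\alpha-e_i(\alpha_i)\big),\qquad\gamma>0.
\end{equation}
Let $\Lambda=(-\gamma(1-\alpha),\,1+\gamma\alpha)$.

\begin{theorem}[Instance-average coverage of ACI]\label{thm:aci}
Let Assumption \ref{as:stat} hold. Let $\alpha_1$ be independent of the series and uniform on a subinterval of $\Lambda$ of length $\gamma$. Then for every $i\ge1$,
\[
\big|\P\big(Y_i\in I_i(\alpha_i)\big)-(1-\alpha)\big|\le\frac{1+\gamma}{\gamma\,i}.
\]
If the subinterval is $(-\gamma(1-\alpha),\gamma\alpha]$, the coverage is at least $1-\alpha$ for every $i$.
\end{theorem}

The proof is in Appendix \ref{app:aci}. The bound has the same order as the time-average bound of \cite{GC21}, but it holds at each time. The random initial level cannot be omitted: without it, a constant series has coverage $0$ or $1$ at each time.

\section{Conclusion and discussion}

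Stationarity alone is enough for finite-sample prediction intervals for the stochastic test error, and the correction that provides them vanishes when the base intervals are calibrated. The arguments use no special property of test errors, so they apply equally to intervals for future observations.

The finite-sample guarantees are marginal. They average over the past, and in Theorems \ref{thm:exact} and \ref{thm:aci} over the randomization as well. The $N^{-1/2}$ rates require corresponding accuracy of the base family. Corollary \ref{cor:conditional} has no rate, and relies on an estimator that needs very long series. We have not determined the best constant in Proposition \ref{prop:limits}(c), and we have not compared the procedures numerically.

\appendix

\section{Proof of Theorem \ref{thm:exact}}\label{app:exact}

Consider a complete run on the folds $1,\dots,N$. It starts from $R_1=B=\lfloor\alpha N+U\rfloor$ and sets
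\[
\alpha_j=\frac{R_j}{N-j+1},\qquad R_{j+1}=R_j-e_j(\alpha_j).
\]
Given $J=j$, Algorithm \ref{alg:exact} performs the first $j$ steps of this run on the shifted sequence $(e_{i-j})_i$. By stationarity and the independence of $(J,U)$ from the data, the conditional law of $(\hat\alpha,e_0(\hat\alpha))$ given $J=j$ is the law of $(\alpha_j,e_j(\alpha_j))$.

\medskip\noindent
{\bf Step 1. Coverage.} We claim that the integer $R_j$ satisfies $0\le R_j\le N-j+1$. This holds for $j=1$. If $R_j=0$, then $\alpha_j=0$ and there is no miss. If $R_j=N-j+1$, then $\alpha_j=1$ and there is a miss. In all other cases either outcome preserves the claim. Hence $R_{N+1}=0$, so the run has exactly $B$ misses on every sequence. Since $\E B=\alpha N$,
\[
\P(\ERRTar\notin\PI)=\frac1N\sum_{j=1}^N\E\,e_j(\alpha_j)=\frac{\E B}N=\alpha.
\]

\noindent
{\bf Step 2. The level.} Define the excess number of misses by $E_j=\alpha N-B+\sum_{i=1}^j(e_i(\alpha_i)-\alpha)$. Then $|E_0|<1$ and
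\begin{equation}\label{eq:excess}
\alpha_j=\alpha-\frac{E_{j-1}}{N-j+1}.
\end{equation}
Let $S=\max_{0\le j\le k\le N}\big|\sum_{i=j+1}^k(e_i(\alpha)-\alpha)\big|$, so that $\E S\le D_N(\alpha)$. We show that $|E_j|\le1+S$ for all $j$.

Suppose $E_j>1$, and let $r<j$ be the last index before $j$ with $E_r\le1$. The increments of $E$ are at most $1-\alpha$, so $E_r>0$. Thus $E_{i-1}>0$ for $r<i\le j$. By \eqref{eq:excess}, these $i$ have $\alpha_i<\alpha$, and so $e_i(\alpha_i)\le e_i(\alpha)$. Therefore
\[
E_j\le1+\sum_{i=r+1}^j\big(e_i(\alpha)-\alpha\big)\le1+S.
\]
The case $E_j<-1$ is symmetric, because the increments are at least $-\alpha$.

By \eqref{eq:excess}, $|\alpha_j-\alpha|\ge\eps$ now forces $N-j+1\le(1+S)/\eps$. This holds for at most $(1+S)/\eps$ indices $j$. Taking expectations and dividing by $N$ gives \eqref{eq:level}. \qed

\section{Proof of Theorem \ref{thm:det}}\label{app:det}

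For $c\ge0$ and $k=\lfloor c\rfloor$, write the update as
\[
G_i(c)=\alpha+\min\{c-e_i(a_k),\ k+1-e_i(a_{k+1})\}.
\]
Since $e_i(a_0)=0$, we have $G_i\ge0$. The map $G_i$ is nondecreasing on each $[k,k+1)$. Its left limit at $k+1$ and its value at $k+1$ both equal $\alpha+k+1-e_i(a_{k+1})$. Hence $G_i$ is nondecreasing on $[0,\infty)$. Also,
\begin{equation}\label{eq:sandwich}
c+\alpha-e_i(a_{k+1})\le G_i(c)\le c+\alpha-e_i(a_k).
\end{equation}

\noindent
{\bf Step 1. Coverage.} Keep the levels $(a_k)$ fixed. For $r\ge0$, put
\[
c^{(r)}=G_{-1}\circ\dots\circ G_{-r}(0),\qquad p_r=\E\,e_0\big(a_{\lfloor c^{(r)}\rfloor}\big),
\]
with $c^{(0)}=0$. The miscoverage of the algorithm is $p_N$. Since $G_{-r-1}(0)\ge0$, monotonicity gives $c^{(r+1)}\ge c^{(r)}$, and so $p_{r+1}\ge p_r$.

By stationarity, $p_r$ is also the probability of a miss at fold $r$ for a run started with zero credit at fold $0$. The credit of that run stays nonnegative. By the upper bound in \eqref{eq:sandwich}, it therefore has at most $\alpha T$ misses in its first $T$ steps. For $T>N$ we obtain
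\[
(T-N)\,p_N\le\sum_{r=0}^{T-1}p_r\le\alpha T.
\]
Letting $T\to\infty$ gives $p_N\le\alpha$.

\medskip\noindent
{\bf Step 2. A lower bound on the credit.} Let $j\ge1$ be an integer, let $a\ge a_{2j}$, and put $S_r=\sum_{i=-r}^{-1}(e_i(a)-\alpha)$, with $S_0=0$. Whenever $c_i<2j$, \eqref{eq:sandwich} gives $c_{i+1}\ge c_i+\alpha-e_i(a)$. So if the credit never reaches $2j$, then $c_0\ge-S_N$. Otherwise, let $s\le0$ be the last index with $c_s\ge2j$. Either $s=0$, or $c_{s+1}\ge2j-1$ and $c_0\ge2j-1-S_{-s-1}$. It follows that
\begin{equation}\label{eq:credit}
\{\hat\alpha<a_j\}\subseteq\{c_0<j\}\subseteq\{S_N>-j\}\cup\Big\{\max_{0\le r\le N}S_r>j-1\Big\}.
\end{equation}
Given $\eps>0$, we take $j=\lceil(\sqrt N/\eps)^{1/2}\rceil$, so that $a_j\ge\alpha-\eps$. Since $\hat\alpha\le\alpha$, the event $\{|\hat\alpha-\alpha|>\eps\}$ is contained in the events of \eqref{eq:credit}.

\medskip\noindent
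{\bf Step 3. Proof of (a).} Fix $\eps\in(0,\alpha)$. Then $j\to\infty$, $j=o(N)$, and $a_{2j}\to\alpha-\eps/4$. Fix a rational $a\in(\alpha-\eps/4,\alpha)$, and put $\delta=\alpha-a$.

Cut the negative integers into consecutive blocks of length $L$, starting from $-1$. Let $B_h\ge0$ be the largest sum of $e_i(a)-a$ over a possibly empty subinterval of the $h$-th block. The sequence $(B_h)$ is stationary with mean $D_L^+(a)$. By the maximal ergodic inequality, outside an event of probability at most $2D_L^+(a)/(\delta L)$, we have $B_1+\dots+B_h\le h\delta L/2$ for all $h$. In that case, for all $r$,
\[
S_r\le\lceil r/L\rceil\,\delta L/2-\delta r\le\delta(L-r)/2.
\]
For fixed $L$ and large $N$, this excludes both events on the right of \eqref{eq:credit}. Hence
\[
\limsup\P(|\hat\alpha-\alpha|>\eps)\le\frac2\delta\limsup_{W\to\infty}\frac{D_L^+(a)}L,
\]
and the right side tends to zero as $L\to\infty$.

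\medskip\noindent
{\bf Step 4. Proof of (b).} Fix $x\ge4$, and take $\eps=x/\sqrt N$, $a=a_{2j}$ and $\delta=\alpha-a$. As $N\to\infty$, we have $j\sim\sqrt{N/x}$ and $\delta\sim x/(4\sqrt N)$. Note that $S_r+\delta r=\sum_{i=-r}^{-1}(e_i(a)-a)$. Markov's inequality gives
\[
\P(S_N>-j)\le\frac{C\sqrt N}{\delta N-j}\longrightarrow\frac C{x/4-x^{-1/2}}.
\]
Applying it separately on each range $2^{h-1}<r\le\min(2^h,N)$ gives
\[
\P\Big(\max_{r\le N}S_r>j-1\Big)\le\sum_{h\ge0}\frac{C\,2^{h/2}}{j-1+\delta2^{h-1}}\le\frac{11C}{\sqrt{(j-1)\delta}}\longrightarrow22\,C\,x^{-1/4}.
\]
For the second inequality, split the sum at $2^h=(j-1)/\delta$ and bound each part by a geometric series. Both limits tend to zero as $x\to\infty$, which proves (b). \qed

\section{Proof of Proposition \ref{prop:limits}}\label{app:limits}

Part (a) holds because a nonrandomized procedure has coverage $0$ or $1$ on a constant series. For the other parts we use a standard construction. Given a law on blocks of length $M$, concatenate independent blocks and shift the result by an independent uniform element of $\{1,\dots,M\}$. The resulting series is stationary and ergodic.

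\medskip\noindent
{\bf Proof of (b).} Fix $\eps\in(0,1)$. Let $q(y_{1:n})$ be the $(1-\eps)$-quantile of $\sup(\PI\cup\{0\})$ over the seed. By hypothesis, $q$ is finite Lebesgue almost everywhere. Let $\eta_1,\dots,\eta_M$ be IID exponential, with $M>n$. Define a block by $y_t=\eta_t$ for $t\le n$ and $y_t=q(y_{t-n:t-1})+\eta_t$ for $t>n$. By induction, $y_{1:t}$ is almost surely finite and has a density.

In the resulting stationary series, the times $1,\dots,n+1$ lie in one block with probability $1-n/M$. On that event $y_{n+1}>q(y_{1:n})$. The miscoverage is therefore at least $(1-\eps)(1-n/M)$. Let $\eps\to0$ and $M\to\infty$.

\medskip\noindent
{\bf Proof of (c).} Let $M=n+1$, let $B=\sum_{t\le M}1\{y_t\notin I^*\}$, and let $p=\P(B\ge\alpha M)$ under the IID law. Let $\P'$ be the stationary law built from IID blocks conditioned on $\{B\ge\alpha M\}$. Then
\[
\P'(y_M\notin I^*)=\frac{\E[B\mid B\ge\alpha M]}M=\alpha+\frac{\E(B-\alpha M)_+}{pM}.
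\]
A window of length $M$ meets at most two blocks. So the law of $y_{1:M}$ under $\P'$ is at most $p^{-2}$ times its law under $\P$. Validity gives $\P'(y_M\notin\PI)\le\alpha$, and hence
\[
\frac{\E(B-\alpha M)_+}{pM}\le\P'(y_M\in\PI\setminus I^*)\le p^{-2}\,\P(y_M\in\PI\setminus I^*).
\]
Under $\P$, the variable $B$ is binomial with parameters $M$ and $\alpha$. By the central limit theorem and uniform integrability, $p\to1/2$ and $\E(B-\alpha M)_+\sim\sqrt{\alpha(1-\alpha)M/(2\pi)}$. The bound follows. \qed

\section{Proofs for Section \ref{sec:asymptotic}}

\subsection{Proof of Theorem \ref{thm:linear}}\label{app:linear}

Write $w_i=(X_i,Y_i)$ and $\tilde X_i=(1,X_i)$. Under the $\Delta$-step shift, an ergodic series splits into at most $\Delta$ ergodic components. Each has positive probability, so $w_0$ has a density under each. It suffices to treat one component. We may thus assume that $(w_i)$ is ergodic, with an absolutely continuous marginal $\mu$. We use the following result.

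\begin{lemma}[Ranga Rao \cite{Rao62}]\label{lem:rao}
If probability measures $\mu_k$ on $\R^d$ converge weakly to an absolutely continuous probability measure $\mu$, then $\mu_k(C)\to\mu(C)$ uniformly over convex Borel sets $C$.
\end{lemma}

For $k$ consecutive folds, let $\epsilon_k$ be the supremum of the absolute difference between their empirical measure and $\mu$, over intersections of two open or closed half-spaces. Its law does not depend on the position of the folds. By the ergodic theorem and Lemma \ref{lem:rao}, $\E\epsilon_k\to0$.

For a unit vector $u\in\R^{m+2}$, let $H(u)=\{w:u\cdot(1,w)>0\}$ and $\Phi(u)=1_{H(u)}\in L^1(\mu)$. Hyperplanes are $\mu$-null, so $\Phi$ is continuous by dominated convergence. Fix $\beta$ and write $\hat q_i^{\,\beta}(x)=\theta_i\cdot(1,x)$. Let $u_i^W$ be the unit vector in the direction $(-\theta_i,1)$. Then $H(u_i^W)$ is the region above the fitted hyperplane.

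\medskip\noindent
{\bf Step 1. The region has mass close to $1-\beta$.} Let $r_j=Y_j-\theta_0\cdot\tilde X_j$. By optimality, there are subgradients $\psi_j\in\partial\,\pinball_\beta(r_j)$ with $\sum_j\psi_j\tilde X_j=0$, where the sum is over the fitting window. Here $\psi_j\in[\beta-1,\beta]$, with $\psi_j=\beta$ if $r_j>0$ and $\psi_j=\beta-1$ if $r_j<0$. The first coordinate of this equation gives
\[
\#\{j:r_j<0\}\le\beta W\le\#\{j:r_j\le0\}.
\]
Hence $|\mu(H(u_0^W))-(1-\beta)|\le\epsilon_W$.

\medskip\noindent
{\bf Step 2. The region varies slowly.} Let $r_j'$ and $\psi_j'$ be the corresponding quantities for $\theta_1$. Suppose $\theta_1\ne\theta_0$, and put $v=(\theta_1-\theta_0)/\|\theta_1-\theta_0\|$. The two windows share a set $\mathcal J$ of $W-1$ folds. Subtracting the two optimality equations gives
\[
\sum_{j\in\mathcal J}(\psi_j-\psi_j')\,v\cdot\tilde X_j\le\|\tilde X_{1-g-W}\|+\|\tilde X_{1-g}\|=:Z_W.
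\]
Since $r_j-r_j'$ is a positive multiple of $v\cdot\tilde X_j$ and subgradients are monotone, every summand is nonnegative. If $r_jr_j'<0$, the summand equals $|v\cdot\tilde X_j|$. So for every $\eta>0$,
\[
\#\{j\in\mathcal J:r_jr_j'<0\}\le Z_W/\eta+\#\{j\in\mathcal J:|v\cdot\tilde X_j|\le\eta\}.
\]
The set on which the two residuals have opposite signs is a disjoint union of two intersections of half-spaces. Up to a null set, it is the symmetric difference of the two regions. Therefore
\[
\|\Phi(u_0^W)-\Phi(u_1^W)\|_{L^1(\mu)}\le\frac{Z_W}{\eta(W-1)}+\sup_{\|v\|=1}\P\big(|v\cdot\tilde X_0|\le\eta\big)+3\epsilon_{W-1}.
\]
This also holds when $\theta_1=\theta_0$. The variables $Z_W$ are tight by stationarity. The supremum tends to zero as $\eta\to0$, because the sphere is compact and $\P(v\cdot\tilde X_0=0)=0$ for each $v$. Hence the left side tends to zero in probability.

\medskip\noindent
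{\bf Step 3. The limiting region is independent of the series.} The processes $(w_i,u_i^W)_{i\in\Z}$ are stationary, and they are tight in the product topology. Let $(w_i,u_i)_{i\in\Z}$ be a limit in law along any subsequence $W\to\infty$. It is stationary, and $w=(w_i)$ has its original law. By Steps 1 and 2 and the continuity of $\Phi$, almost surely
\[
\Phi(u_i)=\Phi(u_0)=:\xi\quad\text{for all }i,\qquad\int\xi\,d\mu=1-\beta.
\]
Let $\tau$ denote the shift. Then $(\tau^iw,\xi)$ has the law of $(w,\xi)$ for every $i$. For bounded measurable $\phi$ and $\phi'$, the ergodic theorem gives
\[
\E[\phi(w)\phi'(\xi)]=\E\Big[\frac1k\sum_{i=1}^k\phi(\tau^iw)\,\phi'(\xi)\Big]\longrightarrow\E\phi(w)\,\E\phi'(\xi).
\]
So $\xi$ and $w$ are independent.

\medskip\noindent
{\bf Step 4. The test point is classified by the limiting region.} The vector $u_i$ may still depend on $w_i$, so we must control all vectors that represent $\xi$ at once. Condition on $\xi$, and define
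\[
O^\pm=\bigcup_{u:\,\Phi(u)=\xi}H(\pm u),\qquad A^\pm=\bigcup_{u:\,\Phi(u)=\xi}\{w:\pm u\cdot(1,w)\ge0\}.
\]
By compactness of the sphere, the relations $w\in A^\pm$ are closed in $(\xi,w)$, and hence measurable. By the Lindel\"of property, $O^\pm$ is a union of countably many of the open sets in its definition. Thus $\mu(O^+)=1-\beta$ and $\mu(O^-)=\beta$. The complement of $O^\pm$ is convex, so the boundary of $O^\pm$ is Lebesgue-null. Each $H(\pm u)$ above is a proper half-space, so $O^\pm\subseteq A^\pm\subseteq\overline{O^\pm}$. Hence $\mu(A^+)=1-\beta$ and $\mu(A^-)=\beta$. As $A^+\cup A^-=\R^{m+1}$, we get $\mu(A^+\cap A^-)=0$.

Given $\xi$, each $w_i$ has law $\mu$ by Step 3, and so it almost surely avoids $A^+\cap A^-$. It follows that $u_i\cdot(1,w_i)\ne0$, and that $w_i\in H(u_i)$ exactly when $w_i\in A^+$. Finally, $A^+$ agrees up to a $\mu$-null set with the single half-space $H(u)$, for any fixed $u$ with $\Phi(u)=\xi$. Consequently,
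\[
\P\big(w_0\in H(u_0)\big)=1-\beta,\qquad\E\Big|\frac1k\sum_{i=1}^k1\{w_i\in H(u_i)\}-(1-\beta)\Big|\le\E\epsilon_k.
\]

\noindent
{\bf Step 5. Conclusion.} Put $b_i^\beta=1\{Y_i>\hat q_i^{\,\beta}(X_i)\}=1\{w_i\in H(u_i^W)\}$. By Step 4, this indicator is almost surely continuous under the limit law. The subsequence was arbitrary, so as $W\to\infty$,
\[
\P\big(Y_0=\hat q_0^{\,\beta}(X_0)\big)\to0,\qquad\E b_0^\beta\to1-\beta,\qquad\limsup_W\E\Big|\frac1k\sum_{i=1}^kb_i^\beta-(1-\beta)\Big|\le\E\epsilon_k.
\]
The coverage formula follows from the identity
\begin{equation}\label{eq:tails}
1\{Y_i\notin Q_i(a)\}=1\{Y_i<\hat q_i^{\,a/2}(X_i)\}+b_i^{1-a/2}-1\{\hat q_i^{\,1-a/2}(X_i)<Y_i<\hat q_i^{\,a/2}(X_i)\}.
\end{equation}

For the last assertions, cut $\{1,\dots,L\}$ into consecutive blocks of length $k$. Any subinterval consists of whole blocks and at most $2k$ other indices. Hence
\[
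\limsup_W\frac1L\,\E\max_{0\le j\le j'\le L}\Big|\sum_{i=j+1}^{j'}\big(b_i^\beta-(1-\beta)\big)\Big|\le\frac{2k}L+\E\epsilon_k.
\]
The right side tends to zero when $L\to\infty$ and then $k\to\infty$. For $a=\alpha$ and for rational $a\in(0,\alpha)$, the nested family has $I_i(a)\supseteq Q_i(a)$. By \eqref{eq:tails}, $e_i(a)\le1-b_i^{a/2}+b_i^{1-a/2}$, so the family is conservative at $a$. For $a=\alpha$, this inequality is strict with probability at most $\chi_W+o(1)$. So the family is calibrated at $\alpha$ if $\chi_W\to0$. \qed

\subsection{Proof of Corollary \ref{cor:conditional}}\label{app:conditional}

Let $V_i=(z_{n_i+1:n_{i+1}},Y_i)$. This sequence is stationary with values in a Polish space, and $\sigma(V_j:j<i)=\cG_i$ because $\Delta\ge\ntest$. Apply Algoet's estimator to $V_{i-W},\dots,V_{i-1}$, and let $\hat F_i$ be the estimated distribution function of the last coordinate. For $0<a<1$, set
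\[
I_i(a)=\big[\hat F_i^{-1}(a/2),\ \hat F_i^{-1}(1-a/2)\big].
\]
Let $F$ be the conditional distribution function of $Y_0$ given $\cG_0$. Since $F$ is continuous, weak convergence implies that $d_W=\|\hat F_0-F\|_\infty\to0$ almost surely. Continuity also gives $|F(\hat F_0^{-1}(b))-b|\le d_W$ for all $b\in(0,1)$. Hence, simultaneously for all $a\in[0,1]$, the conditional probability that $Y_0\notin I_0(a)$ is within $2d_W$ of $a$.

By \eqref{eq:doob}, the family is calibrated at every level. So $\hat\alpha\to\alpha$ in probability for both algorithms, by Theorems \ref{thm:exact} and \ref{thm:det}. The level $\hat\alpha$ is determined by $\cG_0$ and the independent seed. Therefore
\[
\E\big|\P(Y_0\notin\PI\mid\cG_0)-\alpha\big|\le\E|\hat\alpha-\alpha|+2\,\E d_W\to0.
\]
Since $z_{1:n}$ is $\cG_0$-measurable, Jensen's inequality completes the proof. \qed

\section{Proof of Theorem \ref{thm:aci}}\label{app:aci}

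The update \eqref{eq:aci} adds $\gamma\alpha$ or subtracts $\gamma(1-\alpha)$. It adds when $\alpha_i\le0$ and subtracts when $\alpha_i\ge1$. It therefore maps $\Lambda$, which has length $1+\gamma$, into itself.

For $i\in\Z$, let $\omega_i=\alpha_1+(i-1)\gamma\alpha\bmod\gamma$. Since $\omega_1$ is uniform and independent of the series, the pairs $(\omega_i,e_i(\cdot))$ form a stationary sequence. Put $\Lambda_i=\Lambda\cap(\omega_i+\gamma\Z)$, a finite nonempty set. The $i$-th update maps $\Lambda_i$ into $\Lambda_{i+1}$. It is nondecreasing on $\Lambda_i$, because distinct points of $\Lambda_i$ are at least $\gamma$ apart and their increments differ by at most $\gamma$.

Let $\alpha_i^-$ and $\alpha_i^+$ be the runs started at fold $1$ from $\min\Lambda_1$ and $\max\Lambda_1$, and put $p_i^\pm=\E\,e_i(\alpha_i^\pm)$. Monotonicity gives $\alpha_i^-\le\alpha_i\le\alpha_i^+$, and so
\[
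p_i^-\le\E\,e_i(\alpha_i)\le p_i^+.
\]
A run started at fold $0$ from $\min\Lambda_0$ lies in $\Lambda_1$ at fold $1$, so it dominates $\alpha_i^-$ from then on. By stationarity, it misses at fold $i$ with probability $p_{i+1}^-$. Thus $p_i^-$ is nondecreasing in $i$. In the same way, $p_i^+$ is nonincreasing.

Summing \eqref{eq:aci} gives $\big|\sum_{j=1}^i(p_j^\pm-\alpha)\big|\le(1+\gamma)/\gamma$ for all $i$. Both monotone sequences therefore converge to $\alpha$, and $p_i^-\le\alpha\le p_i^+$. Hence
\[
i\,|p_i^\pm-\alpha|\le\Big|\sum_{j=1}^i(p_j^\pm-\alpha)\Big|\le\frac{1+\gamma}\gamma,
\]
which proves the first claim. If $\alpha_1\in(-\gamma(1-\alpha),\gamma\alpha]$, then $\alpha_1=\min\Lambda_1$, and the miscoverage is $p_i^-\le\alpha$. \qed

\end{document}
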